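# A short proof of the Faenza–Zhang representation theorem for stable matchings with choice functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faenza and Zhang proved that the stable matchings of a market with substitutable, consistent and cardinal monotone choice functions are an injective affine image of the upper sets of a small poset. They computed this representation with $O(|F|^3|W|^3)$ oracle calls when one side of the market is also quota-filling. We give a short proof of the whole theorem directly from the definitions. It rests on the observation that the deferred acceptance operator preserves cardinality between its least and greatest fixed points. The proof does not need quota-filling, and it uses $O(m^2)$ oracle calls, where $m\le |F||W|$ is the number of acceptable pairs.

## 1. The theorem

Let $F$ and $W$ be finite sets of firms and workers, and let $E\subseteq F\times W$ be the set of acceptable pairs. Write $E_a$ for the set of pairs containing agent $a$, and discard agents with $E_a=\emptyset$. Put $m=|E|$ and $\Delta=\max_a|E_a|$. We write $X+e$ for $X\cup\{e\}$, and $\chi^X$ for the characteristic vector of $X$.

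Each agent $a$ has a choice function $C=C_a$ on the subsets of $E_a$, given by an oracle, with $C(X)\subseteq X$. For all $X\subseteq Y$ we assume:

- **(S)** Substitutability: $C(Y)\cap X\subseteq C(X)$. Equivalently, $X\setminus C(X)\subseteq Y\setminus C(Y)$.
- **(C)** Consistency: if $C(Y)\subseteq X$, then $C(X)=C(Y)$.
- **(M)** Cardinal monotonicity: $|C(X)|\le |C(Y)|$.

This is the CM-Model of [5]. The CM-QF-Model also requires the agents on one side to be *quota-filling*, that is, $|C_a(X)|=\min(q_a,|X|)$ for some quota $q_a$.

For $X\subseteq E$ put
$$C_F(X)=\bigcup_{f\in F}C_f(X\cap E_f),\qquad C_W(X)=\bigcup_{w\in W}C_w(X\cap E_w).$$
The sets $E_f$ partition $E$, and so do the sets $E_w$. Hence $C_F$ and $C_W$ also satisfy (S), (C) and (M).

A set $\mu\subseteq E$ is a *stable matching* if $C_F(\mu)=C_W(\mu)=\mu$ and no $e\notin\mu$ *blocks* it, meaning that $e\in C_F(\mu+e)\cap C_W(\mu+e)$. Let $\mathcal S$ be the set of stable matchings, and write $\mu\succeq\mu'$ if $C_F(\mu\cup\mu')=\mu$. A subset $U$ of a poset $(\Pi,\succeq^\star)$ is an *upper set* if $L\in U$ and $K\succeq^\star L$ imply $K\in U$.

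**Theorem.** *In the CM-Model there are a poset $(\Pi,\succeq^\star)$, a bijection $\psi$ from $\mathcal S$ to the upper sets of $\Pi$, a stable matching $\mu_0$, and a matrix $A\in\{0,\pm1\}^{E\times\Pi}$ with the following properties.*

*(a) $\mu\succeq\mu'$ if and only if $\psi(\mu)\subseteq\psi(\mu')$. In particular, $(\mathcal S,\succeq)$ is a distributive lattice with representation poset $\Pi$.*

*(b) $\chi^\mu=\chi^{\mu_0}+A\chi^{\psi(\mu)}$ for all $\mu\in\mathcal S$.*

*(c) $A$ has full column rank. In particular, $|\Pi|\le m\le|F||W|$.*

*(d) The poset, $\mu_0$ and $A$ can be computed with $O(m^2)$ oracle calls and $O(m^2\Delta)$ elementary operations. After that, $\psi$ and $\psi^{-1}$ can be evaluated in time $O(m)$.*

### Previous results

The main theorem of Faenza and Zhang [5, Theorem 1.4] consists of (a)–(c), together with an algorithm for the CM-QF-Model that runs in time $O(|F|^3|W|^3\cdot\texttt{oracle-call})$. Since $\Delta\le m\le|F||W|$, the theorem above contains theirs.

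Their proof starts from Alkan's lattice theorem [2] and uses more than twenty-five lemmas. It shows that $\mathcal S$ is isomorphic to a ring of sets and that minimal differences in this ring determine rotations. It then finds a maximal chain by a break-marriage procedure and recovers the order from that chain.

Karzanov gave a second approach, which finds rotations as cycles in an "active graph". It takes time $O(m^2)$ when one side has linear orders with quotas [11]. In [12] he treats integer capacities without quota-filling, and for unit capacities his general bound gives $O(m^4)$ oracle calls in the CM-Model. These proofs also take the lattice theorem [2, 3] as given, and they analyse exchanges between neighbouring stable matchings.

### What is new and what is borrowed

The contribution is the proof. It has two lemmas and uses no outside theorem, not even Alkan's or Birkhoff's. It needs no exchange analysis, break-marriage procedure, active graph or maximal chain. One chain of inequalities gives both the lattice structure and the algorithm. One triangular submatrix gives the rank, the size bound and the bijection. To my knowledge, the bound of $O(m^2)$ oracle calls is also new, for both the CM-Model and the CM-QF-Model.

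Several ingredients are known, and all of them are proved again below.

- The fixed-point view of stability in Lemma 1 is due to Adachi [1], Fleiner [6], and Hatfield and Milgrom [10].
- Fleiner [6] showed by counting that under (M) the fixed points form a sublattice, which is Lemma 2(ii). The equal size of stable matchings is in [2, 6]. Here the count is applied to *every* set between the extreme fixed points, and this yields the algorithm.
- Describing a ring of sets by the least member containing each point goes back to Birkhoff [4]. For stable marriage, it is used by Gusfield and Irving [9], by Garg [8], who works with proposal events, and by Fleiner, Frank and Király [7], who represent stable matchings as cuts.

## 2. The proof

### Step 1. Stable matchings as fixed points

Give each pair $e$ two *events*: $e^+$ ("$e$ is proposed") and $e^-$ ("$e$ is rejected"). Let $\Omega$ be the set of all $2m$ events. We write a set $Z\subseteq\Omega$ as $Z=(P,R)$, where $P=\{e:e^+\in Z\}$ and $R=\{e:e^-\in Z\}$. Define $\Phi:2^\Omega\to2^\Omega$ by
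$$\Phi(P,R)=\bigl(R\cup C_F(E\setminus R),\ \ P\setminus C_W(P)\bigr).$$
This is a round of deferred acceptance. Firms propose their choice among the unrejected pairs, and workers reject the proposals they do not choose.

The map $\Phi$ is monotone under inclusion. Indeed, by (S) its second component grows with $P$. Its first component is the complement of $(E\setminus R)\setminus C_F(E\setminus R)$, so by (S) it grows with $R$.

Hence the sequence $\emptyset,\Phi(\emptyset),\Phi^2(\emptyset),\dots$ increases and stays inside every fixed point. Within $2m$ steps it reaches the least fixed point $Z_0=(P_0,R_0)$. In the same way, iterating from $\Omega$ gives the greatest fixed point $Z_1=(P_1,R_1)$.

By the definition of $\Phi$, a set $Z=(P,R)$ is fixed if and only if
$$R\subseteq P\qquad\text{and}\qquad C_F(E\setminus R)=P\setminus R=C_W(P).\tag{1}$$
For a fixed point $Z$, put $\mu_Z=P\setminus R$. Let $\mu_0=\mu_{Z_0}$.

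**Lemma 1.** *The stable matchings are exactly the sets $\mu_Z$ with $Z$ a fixed point.*

*Proof.* Let $Z=(P,R)$ be fixed and let $\mu=\mu_Z$. By (1) and (C), $C_F(\mu)=C_W(\mu)=\mu$. Let $e\notin\mu$. If $e\notin R$, then $\mu+e\subseteq E\setminus R$, so $C_F(\mu+e)=\mu$ by (C). If $e\in R$, then $\mu+e\subseteq P$, so $C_W(\mu+e)=\mu$ by (C). Thus $e$ does not block $\mu$.

Conversely, let $\mu$ be stable. Put $R=\{e\notin\mu: e\in C_F(\mu+e)\}$ and $P=\mu\cup R$. By (S), a pair in $C_F(E\setminus R)\setminus\mu$ would belong to $R$, which is absurd. A pair $e\in C_W(P)\setminus\mu$ would belong to $R$ and, by (S), to $C_W(\mu+e)$, so it would block $\mu$. Hence
$$C_F(E\setminus R)\subseteq\mu\subseteq E\setminus R\qquad\text{and}\qquad C_W(P)\subseteq\mu\subseteq P.$$
By (C), $C_F(E\setminus R)=C_F(\mu)=\mu$ and $C_W(P)=C_W(\mu)=\mu$. So (1) holds with $P\setminus R=\mu$. ∎

Different fixed points may give the same matching. Step 3 deals with this.

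### Step 2. Between the extreme fixed points, $\Phi$ preserves size

**Lemma 2.**

*(i) If $Z_0\subseteq Z\subseteq Z_1$, then $|\Phi(Z)|=|Z|$. Moreover, all stable matchings have the same size.*

*(ii) The fixed points are closed under union and intersection. In particular, each event $\omega\in Z_1\setminus Z_0$ lies in a least fixed point $J(\omega)$.*

*(iii) The following procedure ends with $Z=J(\omega)$.*

> Start with $Z=Z_0+\omega$. While $\Phi(Z)\not\subseteq Z$, add an element of $\Phi(Z)\setminus Z$ to $Z$.

*Proof.* (i) Let $Z=(P,R)$. By (M) and (1),
$$
\begin{aligned}
|\mu_0|=|C_W(P_0)|&\le|C_W(P)|\le|C_W(P_1)|\\
&=|C_F(E\setminus R_1)|\le|C_F(E\setminus R)|\le|C_F(E\setminus R_0)|=|\mu_0|.
\end{aligned}
$$
So equality holds throughout, and
$$|\Phi(Z)|=|R|+|C_F(E\setminus R)|+|P|-|C_W(P)|=|Z|.$$
If $Z$ is fixed, we also get $|\mu_Z|=|C_W(P)|=|\mu_0|$. By Lemma 1, this covers every stable matching.

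(ii) If $Z$ and $Z'$ are fixed, monotonicity gives $\Phi(Z\cap Z')\subseteq Z\cap Z'$ and $\Phi(Z\cup Z')\supseteq Z\cup Z'$. By (i), both inclusions are equalities.

(iii) If $Z\subseteq J(\omega)$, then $\Phi(Z)\subseteq\Phi(J(\omega))=J(\omega)$. So $Z_0+\omega\subseteq Z\subseteq J(\omega)$ throughout the procedure. At the end $\Phi(Z)\subseteq Z$, so $Z$ is fixed by (i). Hence $Z=J(\omega)$. ∎

### Step 3. The poset and the matrix

Partition $Z_1\setminus Z_0$ into *blocks*, putting $\omega$ and $\omega'$ in the same block when $J(\omega)=J(\omega')$. Write $J(K)$ for the common value on a block $K$. For every fixed point $Z$, the definition of $J$ gives
$$K\cap Z\ne\emptyset\iff J(K)\subseteq Z\iff K\subseteq Z.\tag{2}$$
So every fixed point is the disjoint union of $Z_0$ and the blocks it contains. Partially order the blocks by
$$K\succeq^\star L\iff J(K)\subseteq J(L).$$
By (2), $J(L)$ consists of $Z_0$ and the blocks $K\succeq^\star L$.

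For any set of events $Z=(P,R)$, put $x(Z)=\chi^P-\chi^R\in\{0,\pm1\}^E$. The map $x$ is additive over disjoint unions, and $x(Z)=\chi^{\mu_Z}$ when $Z$ is fixed.

**Let $\Pi$ be the set of blocks $K$ with $x(K)\neq0$, ordered by $\succeq^\star$. Let $A$ be the matrix with columns $x(K)$, $K\in\Pi$.**

For a fixed point $Z$, put $U(Z)=\{K\in\Pi:K\subseteq Z\}$. Additivity gives
$$\chi^{\mu_Z}=\chi^{\mu_0}+A\chi^{U(Z)}.\tag{3}$$
By (2), $U(Z)$ is an upper set of $\Pi$. Conversely, every upper set $V$ of $\Pi$ equals $U(Z)$ for $Z=Z_0\cup\bigcup_{L\in V}J(L)$, which is fixed by Lemma 2(ii).

**Proof of (c).** Let $K\in\Pi$. The set $J(K)\setminus K$ is the union of $Z_0$ and the sets $J(L)$ over all blocks $L\succ^\star K$, so it is fixed. Therefore
$$x(K)=x(J(K))-x(J(K)\setminus K)$$
is the difference of the characteristic vectors of two stable matchings. Its entries sum to zero by Lemma 2(i). As $x(K)\ne0$, it has an entry $+1$, say at the pair $e_K$. Thus $e_K^+\in K$ and $e_K^-\notin K$. The pairs $e_K$ are distinct, because blocks are disjoint.

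Suppose that row $e_K$ of $A$ is nonzero in another column $L$. Then $e_K^-\in L\subseteq J(L)$. Since $R\subseteq P$ at every fixed point, also $e_K^+\in J(L)$. By (2), $K\succ^\star L$.

Now list $\Pi$ so that $K$ comes before $L$ whenever $K\succ^\star L$. The rows $e_K$, $K\in\Pi$, form an upper triangular square matrix with ones on the diagonal. So $A$ has full column rank. ∎

**Definition of $\psi$ and proof of (b).** By (3) and (c), any two fixed points $Z,Z'$ satisfy
$$\mu_Z=\mu_{Z'}\iff U(Z)=U(Z').\tag{4}$$
The sets $\mu_Z$ are all the stable matchings, and the sets $U(Z)$ are all the upper sets. So $\psi(\mu_Z)=U(Z)$ is a well-defined bijection between the two families, and (3) is (b). ∎

**Proof of (a).** Let $\mu=\mu_Z$ and $\mu'=\mu_{Z'}$ for fixed points $Z=(P,R)$ and $Z'=(P',R')$. Put
$$Y=(E\setminus R)\cup(E\setminus R')=E\setminus(R\cap R').$$
By (S) and (1), $C_F(Y)\subseteq\mu\cup\mu'\subseteq Y$. By (C), and by (1) for the fixed point $Z\cap Z'$,
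$$C_F(\mu\cup\mu')=C_F(Y)=\mu_{Z\cap Z'}.$$
Thus $\mu\succeq\mu'$ if and only if $\mu_{Z\cap Z'}=\mu_Z$. Since $U(Z\cap Z')=U(Z)\cap U(Z')$, (4) shows that this holds if and only if $U(Z)\subseteq U(Z')$. ∎

### Step 4. The running time

**Proof of (d).** One evaluation of $\Phi$ takes $|F|+|W|\le2m$ oracle calls and $O(m)$ other operations. So the iterations in Step 1 find $Z_0$, $Z_1$ and $\mu_0$ with $O(m^2)$ calls and operations.

Next, run the procedure of Lemma 2(iii) for each of the at most $2m$ events in $Z_1\setminus Z_0$. Each run evaluates $\Phi$ once and then adds at most $2m$ events. For $e=(f,w)$, adding $e^+$ changes only the argument of $C_w$, and adding $e^-$ changes only the argument of $C_f$. So after each addition, one oracle call and $O(\Delta)$ operations update $\Phi(Z)$ and a list of the elements of $\Phi(Z)\setminus Z$. All runs together take $O(m^2)$ calls and $O(m^2\Delta)$ operations.

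Store the sets $J(\omega)$ in a Boolean table. Since $J(\omega)\subseteq J(\omega')$ if and only if $\omega\in J(\omega')$, the blocks, their order and $A$ can be read from this table in time $O(m^2)$.

Finally, row $e$ of $A$ has at most two nonzero entries, in the blocks of $e^+$ and $e^-$. So (b) evaluates $\psi^{-1}$ in time $O(m)$. Back substitution in the triangular submatrix from the proof of (c) evaluates $\psi$ in time $O(m)$. ∎

This completes the proof of the theorem.

## 3. Remarks

**An example.** Take two firms and two workers, each choosing one partner. Let $p=(f_1,w_1)$, $q=(f_1,w_2)$, $r=(f_2,w_2)$ and $s=(f_2,w_1)$. Suppose that the firms prefer $p$ to $q$ and $r$ to $s$. Then $Z_0=\{p^+,r^+\}$.

If the workers prefer $s$ to $p$ and $q$ to $r$, the procedure started at $p^-$ adds $q^+$, $r^-$, $s^+$ and stops. These four events form the only block, and its column changes $\{p,r\}$ into $\{q,s\}$.

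If instead the workers prefer $p$ to $s$ and $r$ to $q$, the blocks are $\{q^+,q^-\}$ and $\{s^+,s^-\}$. Both have $x(K)=0$, and all four fixed points give the matching $\{p,r\}$. This is why Step 3 discards such blocks.

**The poset is the rotation poset of [5].** By (a), $\mu'$ is an immediate predecessor of $\mu$ exactly when $\psi(\mu)$ is obtained from $\psi(\mu')$ by adding one element $K$. Every $K\in\Pi$ occurs in this way, and then $\chi^\mu-\chi^{\mu'}=x(K)$ by (b). So the columns of $A$ are exactly the vectors $\chi^{\rho^+}-\chi^{\rho^-}$ of the rotations $\rho$ of [5]. Also $\psi(\mu_0)=\emptyset$, so $\mu_0$ is the firm-optimal stable matching. By (b) and (c), these data determine $\psi$, hence the upper sets and the order.

**Optimization and the polytope.** The two corollaries in [5] follow as they do there. By (b), maximizing a linear function over $\mathcal S$ amounts to finding a maximum-weight upper set of $\Pi$. This is one minimum cut computation in a digraph with $|\Pi|+2$ nodes [13]. The convex hull of the characteristic vectors of upper sets is the order polytope
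$$\{y\in[0,1]^\Pi: y_K\ge y_L\text{ whenever }K\succeq^\star L\}$$
(see [14]). By (b) and (c), the stable matching polytope is affinely isomorphic to it, and so has $O(m^2)$ facets.
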